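\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\val}{val}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multiplication below the $2^n$ barrier]{Multiplicative secret sharing and perfectly secure computation below the $2^n$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


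\begin{abstract}
\noindent We show that every $Q^d$ adversary structure on $n$ parties has a $d$-multiplicative linear secret-sharing scheme with shares of at most $d\,2^{dn/(d+1)}$ field elements. In particular, every $Q^3$ structure has a strongly multiplicative scheme with shares of size $O(2^{3n/4})$. We also evaluate arithmetic circuits with perfect security against any active $Q^3$ adversary, communicating $n^{O(1)}\min\{N,2^{4n/5}\}$ field elements per gate, where $N$ is the number of maximal corruptible sets. In the worst case, the previous general constructions cost $2^{n-o(n)}$ for the first problem (with $d\geq 3$) and $2^{2n-o(n)}$ for the second.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An \emph{adversary structure} on a set of $n$ parties is a family $\mcZ$ of subsets, any one of which may be corrupted. It is called $Q^d$ if no $d$ of its members cover the parties. Hirt and Maurer \cite{HM} proved that all functions can be computed with perfect security against an active adversary exactly when $\mcZ$ is $Q^3$. Barkol, Ishai and Weinreb \cite{BIW} proved that $Q^d$ is exactly the condition for the existence of a \emph{$d$-multiplicative} secret-sharing scheme, in which shares of $d$ secrets can be turned into additive shares of their product without interaction. This article concerns the cost of these two theorems.

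The standard general construction is replicated secret sharing \cite{ISN}. It uses one summand for each of the $N$ maximal members of $\mcZ$, and $N$ can be $2^{n-o(n)}$ for every fixed $d$. For secret sharing without multiplication, the exponent $1$ stood for thirty years, until Liu and Vaikuntanathan \cite{LV} lowered it. After a series of improvements, Nir \cite{Ni} recently gave linear schemes with shares of size $O(2^{n/2})$, which is the optimal exponent for linear schemes. Cramer, Damg{\aa}rd and Maurer \cite{CDM} had shown that a linear scheme for a $Q^2$ structure can be made $2$-multiplicative by doubling its size, so the case $d=2$ is settled as well.

These advances did not reach $d\geq 3$. Nor did they reach the \emph{strongly multiplicative} schemes on which the perfectly secure protocols of \cite{CDM} depend. Eriguchi and Kunihiro \cite{EK} note that replication is the only known method for arbitrary $Q^d$ structures. Better schemes were known for special classes, such as multipartite structures \cite{EK,EKN}.

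For protocols the gap was larger. Maurer's perfectly secure protocol \cite{Ma} communicates $n^{O(1)}N^3$ field elements per multiplication. Hirt and Tschudi \cite{HT} reduced this to $n^{O(1)}N^2$, which to our knowledge has remained the best general bound (see also \cite{ACC}). If a probability of error is allowed, the cost can be made linear in $N$ \cite{HT}, and even linear in the size of a linear scheme for $\mcZ$ \cite{LO}.

The problem, then, is whether multiplicative secret sharing and perfectly secure computation can be achieved for \emph{all} admissible structures at cost $2^{cn}$ with $c<1$. We prove that both can.

\begin{introthm}
Let $\mcZ$ be an adversary structure on $n$ parties with $N$ maximal members, and let $K$ be a finite field.
\begin{enumerate}
\item[(a)] If $\mcZ$ is $Q^d$ with $d\geq2$, it is realized by a $d$-multiplicative linear scheme over $K$ in which every share has at most $d\,2^{dn/(d+1)}$ elements.
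\item[(b)] If $\mcZ$ is $Q^3$, every arithmetic circuit over $K$ can be evaluated with perfect security against an active adversary, communicating
\[
n^{O(1)}\min\{N,\,2^{4n/5}\}
\]
field elements per input, multiplication and output gate.
\end{enumerate}
\end{introthm}

The saving in (a) comes from treating the $d$ factors differently. Cut the parties into blocks $B_0,\dots,B_d$ of about equal size, and replicate the $k$th secret only among the parties outside $B_k$. This divides the number of possible summands by $2^{|B_k|}$. Some products of summands are then known to no party. However, each such product can be charged to a block $B_k$ in which certain parties know all the factors except the $k$th. Those parties need only additive shares of some partial sums of the $k$th secret. The partial sums are indexed by subsets of $B_1\cup\dots\cup B_d$, so their number is smaller than $2^n$ by the factor $2^{|B_0|}$.

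Part (b) requires more, since the generic protocol of \cite{CDM} has cost at least quadratic in the size of the scheme. We avoid resharing the individual coordinates of a share. Instead, all verification is reduced to testing privately whether a sum of replicated values is zero. When the values are replicated among subsets of $m$ parties, there may be $2^m$ of them, yet we perform the test without error using $n^{O(1)}2^{2m/3}$ field elements.

Several ingredients are standard. Checking a product once for each possible set of honest parties is an idea of \cite{HT}, and checks that use the redundancy in products of replicated shares appear for thresholds in \cite{DEN}. We use pairwise cancelling masks as in \cite{Ch}, dispute control and fault localization as in \cite{BH1,BH2}, and the multiplication triples of \cite{Be}. The link between linear schemes and low-rank ways of choosing a common element of two sets comes from G\'al's algebraic form \cite{Ga} of the Karchmer--Wigderson game \cite{KW}.

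\subsection{Organization of the paper}

Section~\ref{prelim} fixes the definitions and the model of computation. In Section~\ref{blocks} we introduce \emph{block schemes} and show how to multiply them. Section~\ref{sums} constructs the zero test. In Section~\ref{pairs} we isolate the properties of a pair of schemes that a protocol needs, and verify them for replicated schemes and for block schemes. Section~\ref{protocol} turns any such pair into a perfectly secure protocol. Section~\ref{final} assembles the main theorem and compares it with the available lower bound.

\section{Preliminaries}\label{prelim}

\subsection{Adversary structures and linear schemes}

Let $P=\{1,\dots,n\}$ and let $K$ be a finite field. An adversary structure $\mcZ$ is a nonempty family of subsets of $P$, closed under taking subsets. We mostly use the family
\[
\mcH=\{P\setminus Z : Z\in\mcZ\}
\]
of possible \emph{honest sets}. It is closed under taking supersets, and $\mcZ$ is $Q^d$ exactly when any $d$ members of $\mcH$, not necessarily distinct, have a common element.

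\begin{defn}
A \emph{linear scheme} consists of a finite set $\Lambda$ of \emph{atoms}, a set of \emph{holders} in $P$ for each atom, a subspace $V\subseteq K^\Lambda$ of \emph{sharings}, and a nonzero linear form $\val:V\to K$. To share $x\in K$, one chooses $v\in V$ uniformly subject to $\val(v)=x$. The \emph{share} $\pi_i(v)$ of party $i$ is the list of coordinates of $v$ at the atoms that $i$ holds.

The scheme is \emph{private} if for each $H\in\mcH$ there is a sharing $\delta_H$ with $\val(\delta_H)=1$ which vanishes at every atom having a holder outside $H$. It \emph{realizes} $\mcZ$ if, in addition, the shares of every set $A\notin\mcZ$ determine the secret.
\end{defn}

This is the usual notion, except that a coordinate given to several parties is recorded only once. Translation by multiples of $\delta_H$ shows that the shares of $P\setminus H$ are distributed independently of the secret. We regard the sharings $\delta_H$ as part of a private scheme, and write $\one=\delta_P$. It will serve as a public sharing of $1$.

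\begin{defn}
A linear scheme is \emph{$d$-multiplicative} if there are $d$-linear forms $f_i$ such that
\begin{equation}\label{multdef}
\val(v_1)\cdots\val(v_d)=\sum_{i\in P}f_i\bigl(\pi_i(v_1),\dots,\pi_i(v_d)\bigr)
\end{equation}
for all sharings $v_1,\dots,v_d$. It is \emph{strongly multiplicative} if for every $H\in\mcH$ there is such an identity with $d=2$ in which $i$ ranges only over $H$.
\end{defn}

A private $3$-multiplicative scheme is strongly multiplicative \cite{ZLCLW}: put $v_3=\delta_H$ in \eqref{multdef}.

\subsection{Secure computation}

\begin{conv}
The network is synchronous, with a private channel between any two parties and a broadcast channel. The adversary corrupts a set in $\mcZ$ at the outset. It is active, computationally unbounded, and may wait for the honest messages of a round before sending its own. A missing or malformed message is read as zero. An element of a specified vector space is always sent as its coordinates in a fixed basis of that space.
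\end{conv}

A protocol for a circuit is \emph{perfectly secure} if every adversary has a simulator with the following property. The simulator supplies the corrupt parties' inputs to a trusted evaluation of the circuit and receives their outputs. For all honest inputs, the simulated view together with the honest outputs of the trusted evaluation has exactly the distribution of the real view together with the real honest outputs. In particular, the protocol may not abort.

For a $Q^3$ structure, broadcast can be implemented without error over the private channels, at a cost of $n^{O(1)}$ bits per bit \cite{FM}. Our bounds therefore hold without the broadcast channel as well. They count the communication of honest parties. The parties are given $\mcZ$ in full, and their local computation may take $2^{O(n)}$ field operations per gate.

\section{Block Schemes}\label{blocks}

\subsection{The construction}

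Let $B$ and $C$ be disjoint subsets of $P$. A \emph{pattern} is a set of the form $G\cap C$ with $G\in\mcH$. For a pattern $p$ and a set $w\subseteq B$, put
\[
\mcG(p,w)=\{G\in\mcH : B\subseteq G,\ G\cap C=p,\ G\setminus w\in\mcH\}.
\]
This family shrinks as $w$ grows.

\begin{defn}
The \emph{block scheme} $\Sigma(B,C)$ has two kinds of atoms:
\begin{itemize}
\item a \emph{summand} $s_G$ for each $G\in\mcH$ containing $B$, held by the members of $G\setminus B$;
\item a \emph{piece} $t_{p,w,i}$ for each pattern $p$, each $w\subseteq B$ and each $i\in w$, held by $i$ alone.
\end{itemize}
Define linear forms in the atoms by
\[
t(p,w)=\sum_{i\in w}t_{p,w,i},\qquad r(p,w)=\sum_{G\in\mcG(p,w)}s_G,\qquad s(p)=r(p,\emptyset).
\]
The sharings are the solutions of the equations
\begin{equation}\label{split}
t(p,w)+r(p,w)=s(p)\qquad\text{for all $p$ and $w$},
\end{equation}
and the secret is $\val=\sum_p s(p)$.
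\end{defn}

We say that $s_G$ has pattern $G\cap C$ and that $t_{p,w,i}$ has pattern $p$. A party that belongs to $p$ holds every summand of pattern $p$. It therefore knows $s(p)$ and all the $r(p,w)$.

\begin{prop}\label{realizes}
The scheme $\Sigma(B,C)$ realizes $\mcZ$. A party outside $B$ holds at most $2^{n-|B|-1}$ atoms, and a party in $B$ holds at most $2^{|B|+|C|-1}$.
\end{prop}

\begin{proof}
The counts are immediate. Given $H\in\mcH$, put $G_0=H\cup B$ and $p=H\cap C$. If $w\subseteq B$ and $G_0\setminus w\notin\mcH$, then $w$ meets $H$, for otherwise $G_0\setminus w$ would contain $H$. For each such $w$ set $t_{p,w,i}=1$ at $i=\min(w\cap H)$. Set $s_{G_0}=1$, and set all other atoms to zero. The result $\delta_H$ satisfies \eqref{split} and has secret $1$, and its nonzero atoms have no holder outside $H$.

Now let $A\notin\mcZ$, so that $A$ meets every member of $\mcH$. Put $w=A\cap B$. The parties in $A$ know $t(p,w)$ for every $p$. If $G\in\mcG(p,w)$, then $A$ meets $G\setminus w$, necessarily outside $B$, so some member of $A$ holds $s_G$. Hence $A$ can compute every $s(p)$ from \eqref{split}.
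\end{proof}

\begin{rem}
With $C=\emptyset$ and $|B|=\lfloor n/2\rfloor$, this gives shares of size $O(2^{n/2})$. That bound is Nir's theorem \cite{Ni}, and we claim no novelty for this case. The patterns are what allow schemes with different blocks to be multiplied.
\end{rem}

\subsection{Multiplication}

\begin{prop}\label{multiply}
Suppose that $\mcZ$ is $Q^d$ with $d\geq 2$. Let $B_0,\dots,B_d$ partition $P$, and for $1\leq k\leq d$ put $C_k=P\setminus(B_0\cup B_k)$. Then there are $d$-linear forms $f_i$ such that \eqref{multdef} holds whenever $v_k$ is a sharing in $\Sigma(B_k,C_k)$ for each $k$.
\end{prop}

\begin{proof}
We mark the objects of the $k$th scheme with a superscript $k$. The product of the secrets is the sum of the products $s^1(p_1)\cdots s^d(p_d)$ over all choices of patterns. Fix one choice, and put
\[
w_k=B_k\cap\bigcap_{l\neq k}p_l,\quad S_k=s^k(p_k),\quad T_k=t^k(p_k,w_k),\quad U_k=r^k(p_k,w_k).
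\]
Since $S_k=T_k+U_k$, we have the telescoping identity
\[
S_1\cdots S_d=\sum_{k=1}^d U_1\cdots U_{k-1}\,T_k\,S_{k+1}\cdots S_d\;+\;U_1\cdots U_d .
\]
It suffices to split the right side into multilinear expressions, each computable by a single party.

A party $i\in w_k$ belongs to $p_l$ for every $l\neq k$, so it knows $S_l$ and $U_l$. It also holds one of the pieces whose sum is $T_k$. This distributes the $k$th term of the sum among the members of $w_k$.

The last term is a sum of products $s^1_{G_1}\cdots s^d_{G_d}$ with $G_k\in\mcG^k(p_k,w_k)$. The $d$ sets $G_k\setminus w_k$ lie in $\mcH$, so they have a common element $i$. If $i$ were in $B_k$ for some $k\geq1$, it would lie in $G_l\cap C_l=p_l$ for all $l\neq k$. It would then lie in $w_k$, which is impossible. So $i\in B_0$, and $i$ holds all $d$ factors.
\end{proof}

\section{Testing a Replicated Sum}\label{sums}

\subsection{Choosing a common element}

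The zero test rests on a rule for choosing a common element of two sets. We need the choices made for two neighboring sets to have small \emph{joint} rank. Brackets denote the indicator, in $K$, of a condition.

\begin{lemma}\label{selector}
Let $R\subseteq P$ have $m$ elements. Let $\mcX$ and $\mcY$ be families of subsets of $R$, closed under supersets within $R$, such that every $x\in\mcX$ meets every $y\in\mcY$. One can choose elements $c(x,y)\in x\cap y$ so that the following holds. If $\chi_i^y:\mcX\to K$ is given by $\chi_i^y(x)=[c(x,y)=i]$, then the products
\[
\chi_i^y\,\chi_j^{y'}\qquad(i,j\in R;\ \ y,y'\in\mcY;\ \ |y\triangle y'|\leq1)
\]
span a space of dimension at most $2m^2(m+1)2^{2m/3}$.
\end{lemma}

\begin{proof}
Partition $R$ into $R_0,R_1,R_2$ with $|R_1|=|R_2|=e=\lfloor m/3\rfloor$. For $x\in\mcX$ and $y\in\mcY$ put
\[
x^*=(x\cup R_1)\setminus(y\cap R_1),\qquad y^*=(y\cup R_2)\setminus(x\cap R_2),
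\]
and let $I(x,y)=[x^*\in\mcX]$ and $J(x,y)=[y^*\in\mcY]$.

If $I=0$, then $x\not\subseteq x^*$, so $x\cap y$ meets $R_1$. Likewise, if $J=0$, then $x\cap y$ meets $R_2$. If $I=J=1$, then $x^*$ meets $y^*$. These two sets are disjoint on $R_1\cup R_2$, so $x\cap y$ meets $R_0$. Take the first of these three cases that applies, and let $c(x,y)$ be the least element of $x\cap y$ in the corresponding part.

For $i\in R_k$, let $\mu_i$ indicate that $i$ is the least element of $x\cap y\cap R_k$. Then
\[
\chi_i^y(x)=
\begin{cases}
(1-I)\,\mu_i & \text{if } i\in R_1,\\
I\,(1-J)\,\mu_i & \text{if } i\in R_2,\\
I\,J\,\mu_i & \text{if } i\in R_0.
\end{cases}
\]
Note that $I$ depends only on $x\setminus R_1$ and $y\cap R_1$, while $J$ depends only on $y\setminus R_2$ and $x\cap R_2$. We now fix $i$ and $j$ and bound the span as $y$ and $y'$ vary.

If $i,j\notin R_2$, the product depends on $y$ and $y'$ only through $y\setminus R_2$ and $y'\setminus R_2$. There are at most $(m+1)2^{m-e}$ such pairs.

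If $i,j\notin R_1$, the product is a function of $x\setminus R_1$. Such functions form a space of dimension at most $2^{m-e}$.

Otherwise we may assume by symmetry that $i\in R_1$ and $j\in R_2$. The product is then $\chi_i^y\cdot I(-,y')$ times a function of $x\cap R_2$. The first factor is determined by $y\cap R_1$ and $y'\cap R_1$, for which there are at most $(m+1)2^e$ choices. So the span has dimension at most $(m+1)2^{2e}$.

Since $2e\leq m-e\leq 2m/3+1$, summing over $i$ and $j$ gives the bound.
\end{proof}

\subsection{The zero test}

\begin{defn}
A \emph{distributed sum} is a finite list of \emph{terms} $\tau$. Each term has a public nonempty \emph{carrier} $y_\tau\subseteq P$ and a value $r_\tau\in K$ known to the members of the carrier. The sum is \emph{based on} $R\subseteq P$ if every carrier is a singleton or a subset of $R$. It is \emph{$H$-reliable} if every carrier meets $H$.
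\end{defn}

Fix a distributed sum based on $R$. Let $\Omega$ be the family of all $S\subseteq P$ that meet every carrier. Apply Lemma~\ref{selector} to
\[
\mcX=\{S\cap R:S\in\Omega\},\qquad \mcY=\{y\subseteq R: y \text{ meets every } S\in\Omega\},
\]
and regard each $\chi_i^y$ as a function on $\Omega$, with $\chi_i^y=0$ for $i\notin R$. A carrier that does not belong to $\mcY$ is a singleton $\{k\}$ with $k\notin R$. For such a carrier let $\chi_i^{\{k\}}$ be the constant $[i=k]$. In all cases $\sum_i\chi_i^y=1$, and $\chi_i^y(S)=0$ unless $i\in S\cap y$.

Let $W\subseteq K^\Omega$ be spanned by the constant function $1$ and the products in Lemma~\ref{selector}. Put
\[
W_i=\{f\in W: f(S)=0\text{ whenever } i\notin S\}.
\]
Then $\chi_i^y\in W_i$, since $\chi_i^y$ is its own square. The \emph{zero test} takes two rounds.
\begin{enumerate}
\item[(i)] For $i<j$, party $i$ sends party $j$ a uniformly random \emph{mask} $m_{ij}\in W_i\cap W_j$. We put $m_{ji}=-m_{ij}$ and $m_{ii}=0$.
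\item[(ii)] Party $i$ broadcasts
\[
z_i=\sum_{\tau:\,i\in y_\tau}r_\tau\,\chi_i^{y_\tau}+\sum_j m_{ij}\in W_i .
\]
The test \emph{accepts} if $\sum_i z_i=0$.
\end{enumerate}
The cost is $n^{O(1)}2^{2|R|/3}$ field elements, whatever the number of terms. By our convention on messages, corrupt parties also send elements of the stated spaces.

\begin{prop}\label{zerotest}
Let $H$ be the set of honest parties, and suppose that the honest members of each carrier agree on the value of its term.
\begin{enumerate}
\item[(a)] If $H=P$ and $\sum_\tau r_\tau=0$, the test accepts for every choice of masks.
\item[(b)] If the sum is $H$-reliable and the test accepts, then $\sum_\tau r_\tau=0$.
\item[(c)] Let $\rho_\tau\in K$ satisfy $\sum_\tau\rho_\tau=0$, with $\rho_\tau=0$ unless $y_\tau\subseteq H$. Then the effect on $(z_i)_{i\in H}$ of replacing each $r_\tau$ by $r_\tau+\rho_\tau$ can be cancelled by a translation of the masks between honest parties. The translation depends only on $H$ and the $\rho_\tau$.
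\end{enumerate}
\end{prop}

\begin{proof}
In (a) the masks cancel, and $\sum_i z_i$ is the constant function $\sum_\tau r_\tau$.

In (b) we have $H\in\Omega$, so we may evaluate at $H$. If $j\notin H$, every element of $W_j$ vanishes there. This removes the broadcasts of the corrupt parties and all masks involving them. The remaining masks cancel, and we obtain
\[
0=\sum_i z_i(H)=\sum_\tau r_\tau\sum_{i\in H}\chi_i^{y_\tau}(H)=\sum_\tau r_\tau .
\]

For (c), let $E$ be the space of tuples $(\sum_{j\in H}e_{ij})_{i\in H}$ with $e_{ij}=-e_{ji}\in W_i\cap W_j$ and $e_{ii}=0$. Write $\chi^y=(\chi_i^y)_{i\in H}$. We must show that $\sum_\tau\rho_\tau\chi^{y_\tau}\in E$. As the $\rho_\tau$ sum to zero, it is enough to prove $\chi^y-\chi^{y'}\in E$ for any two carriers $y,y'\subseteq H$.

Suppose first that $y,y'\subseteq H$ are such that all the products $\chi_i^y\chi_j^{y'}$ lie in $W$. Then
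\[
e_{ij}=\chi_i^y\chi_j^{y'}-\chi_j^y\chi_i^{y'}
\]
lies in $W_i\cap W_j$, and $\sum_{j\in H}e_{ij}=\chi_i^y-\chi_i^{y'}$. This argument applies when one of the two sets is a singleton carrier outside $R$. It also applies when both sets lie in $\mcY$ and differ in one element. Finally, any two members $y,y'\subseteq H$ of $\mcY$ are joined by a chain of such steps through $y\cup y'$, and this chain stays inside $H$.
\end{proof}

Part (c) does not assume that the sum is $H$-reliable. This matters because the parties do not know $H$, and will have to run the tests designed for every possible honest set.

\section{Checkable Pairs of Schemes}\label{pairs}

\subsection{The axioms}

A \emph{linear test} for a scheme is a distributed sum in which the value of each term is a linear form in atoms held by every member of its carrier. A \emph{bilinear test} for two schemes is defined in the same way, with bilinear forms. We write $L(\alpha)$ or $M(\alpha,\beta)$ for the sum of the terms. Here $\alpha$ and $\beta$ may be arbitrary assignments of values to the atoms. The following consequence of privacy will be used several times:
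\begin{equation}\label{vanish}
\text{a term whose carrier is not contained in $H$ vanishes if an argument is $\delta_H$.}
\end{equation}

\begin{defn}
Consider two private schemes, with atoms $\Lambda_k$ and sharings $V_k$ for $k=1,2$. Let $\mcL_k$ be a list of linear tests whose sums vanish on $V_k$. Let $\mcM$ be a list of bilinear tests with $M(\alpha,\beta)=\val(\alpha)\val(\beta)$ on $V_1\times V_2$. Assume that all these tests are based on one set $R$.

Call $\alpha\in K^{\Lambda_k}$ \emph{$H$-valid} if $L(\alpha)=0$ for every $H$-reliable $L\in\mcL_k$. These data form a \emph{checkable pair} if for each $H\in\mcH$ there are linear forms $\val_H$ on $K^{\Lambda_1}$ and on $K^{\Lambda_2}$ satisfying three axioms:
\begin{itemize}
\item \textbf{Extension:} The form $\val_H$ involves only atoms with a holder in $H$, and it agrees with $\val$ on sharings.
\item \textbf{Soundness:} Some $H$-reliable $M\in\mcM$ satisfies
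\[
M(\alpha,\beta)=\val_H(\alpha)\val_H(\beta)
\]
for all $H$-valid $\alpha$ and $\beta$.
\item \textbf{Translation:} Every $M\in\mcM$ satisfies
\[
M(\alpha,\delta_H)=\val_H(\alpha),\qquad M(\delta_H,\beta)=\val_H(\beta)
\]
for all $H$-valid $\alpha$ and $\beta$.
\end{itemize}
The \emph{cost} of the pair is
\[
|\Lambda_1|+|\Lambda_2|+\bigl(|\mcL_1|+|\mcL_2|+|\mcM|\bigr)\,2^{2|R|/3}.
\]
\end{defn}

The $H$-valid assignments form a subspace containing all sharings. Both validity and $\val_H$ depend only on the atoms with a holder in $H$. We do not require a valid assignment to agree with a true sharing on those atoms. Nevertheless, its value can be recovered in the presence of errors.

\begin{lemma}\label{robust}
In a checkable pair, let $\alpha\in K^{\Lambda_1}$ be $H$-valid and let $\alpha'\in K^{\Lambda_1}$ be $H'$-valid. If they agree at every atom with a holder in $H\cap H'$, then $\val_H(\alpha)=\val_{H'}(\alpha')$.
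\end{lemma}

\begin{proof}
Let $M$ be the test supplied by Soundness for $H'$. By \eqref{vanish}, only terms with carriers inside $H$ contribute to $M(-,\delta_H)$. These carriers also meet $H'$, so $M(\alpha,\delta_H)=M(\alpha',\delta_H)$. The left side is $\val_H(\alpha)$ by Translation. The right side is $\val_{H'}(\alpha')$ by Soundness and Extension.
\end{proof}

\subsection{Two constructions}

Throughout this subsection $\mcZ$ is $Q^3$.

\begin{example}\label{replicated}
Take both schemes to be the replicated scheme. It has one atom $s_G$ for each of the $N$ minimal members $G$ of $\mcH$, held by the members of $G$. Every assignment is a sharing, and the secret is $\sum_G s_G$. For $\delta_H$ we take the indicator of one minimal $G\subseteq H$.

Use no linear tests, and let $\val_H=\val$. Extension holds because every $G$ meets $H$. For each minimal $F\in\mcH$, let $M_F$ have the terms $s_Gs'_{G'}$ with carriers $\{\min(G\cap G'\cap F)\}$. The sum of $M_F$ is always the product of the secrets, and $M_F$ is $H$-reliable when $F\subseteq H$. We thus have a checkable pair with $R=\emptyset$ and cost $3N$.
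\end{example}

\begin{prop}\label{blockpair}
Let $B_1,B_2,R$ partition $P$. Then $\Sigma(B_1,B_2)$ and $\Sigma(B_2,B_1)$ form a checkable pair, with $O(n^2\,2^{|B_1|+|B_2|})$ tests based on $R$.
\end{prop}

\begin{proof}
We use the sharings $\delta_H$ constructed in Proposition~\ref{realizes}.

\emph{The linear tests.} Let $\Sigma(B,C)$ be either scheme, and write
\[
e(p,w)=t(p,w)+r(p,w).
\]
For a pattern $p$, a set $w\subseteq B$, and $w^+=w\cup\{k\}$ with $k\in B\setminus w$, consider
\[
e(p,w)-e(p,w^+)=\sum_{i\in w}t_{p,w,i}-\sum_{i\in w^+}t_{p,w^+,i}+\sum_{G\in\mcG(p,w)\setminus\mcG(p,w^+)}s_G .
\]
This vanishes on sharings by \eqref{split}. We make it into several tests. In all of them, each piece is carried by its holder. For each $j\in p$ there is one test in which all the summands are carried by $\{j\}$. There is one further test in which $s_G$ is carried by $G\cap R$; it is omitted if one of these carriers is empty. This gives $O(n^2\,2^{|B|+|C|})$ tests.

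\emph{The forms $\val_H$.} Fix $H\in\mcH$. Call $(p,w)$ \emph{good} if $w\subseteq H$ and every $G\in\mcG(p,w)$ meets $H\setminus B$. In that case $e(p,w)$ involves only atoms with a holder in $H$. We claim that
\begin{equation}\label{good}
(p,\,H\cap F\cap B)\ \text{ is good for every pattern $p$ and every $F\in\mcH$.}
\end{equation}
Indeed, let $w=H\cap F\cap B$ and $G\in\mcG(p,w)$. The sets $G\setminus w$, $H$ and $F$ have a common element, and it cannot lie in $B$.

Taking $F=P$, we see that $(p,H\cap B)$ is good. Define
\[
v(p)=e(p,H\cap B),\qquad \val_H=\sum_p v(p).
\]
Extension now follows from \eqref{split}.

On $H$-valid assignments we have
\begin{equation}\label{goodvalue}
e(p,w)=v(p)\qquad\text{whenever $(p,w)$ is good.}
\end{equation}
To see this, enlarge $w$ to $H\cap B$ one element at a time. The pair stays good, and at each step one of the corresponding tests is $H$-reliable. If $p$ meets $H$, take the test for some $j\in p\cap H$. Otherwise every $G\in\mcG(p,w)$ meets $H$ inside $R$, so the test with carriers $G\cap R$ is present and is $H$-reliable.

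If $p$ meets $H$, then $(p,\emptyset)$ is good. So on $H$-valid assignments we also have
\begin{equation}\label{meets}
s(p)=v(p)\qquad\text{whenever $p$ meets $H$.}
\end{equation}

\emph{The bilinear tests.} From now on, primes refer to the second scheme. There is one test $M_u$ for each set of the form $u=F\cap(B_1\cup B_2)$ with $F\in\mcH$. For every pattern $p\subseteq B_2$ of the first scheme and every pattern $p'\subseteq B_1$ of the second, put $w=p'\cap u$ and $w'=p\cap u$. The test contains the following terms:
\[
\begin{array}{lll}
\text{value} & \text{carrier} & \text{range}\\ \hline
t_{p,w,i}\cdot s'(p') & \{i\} & i\in w\\
r(p,w)\cdot t'_{p',w',i} & \{i\} & i\in w'\\
s_G\cdot s'_{G'} & G\cap G'\cap R\quad & G\in\mcG(p,w),\ G'\in\mcG'(p',w').
\end{array}
\]
The members of each carrier hold the required atoms; for the first two rows, this is because $w\subseteq p'$ and $w'\subseteq p$.

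In the third row, the sets $G\setminus w$, $G'\setminus w'$ and $F$ have a common element. It is not in $B_1$, since $G'\cap F\cap B_1=w$, and for the symmetric reason it is not in $B_2$. So the carrier meets $F$, and in particular is nonempty. Since $w,w'\subseteq F$ as well, $M_u$ is $F$-reliable.

The terms belonging to $(p,p')$ add up to
\begin{equation}\label{contribution}
t(p,w)\,s'(p')+r(p,w)\,e'(p',w').
\end{equation}
On sharings this equals $s(p)s'(p')$ by \eqref{split}. Hence the sum of $M_u$ on sharings is the product of the secrets.

\emph{Soundness.} Take $F=H$, and let both arguments be $H$-valid. Patterns are traces of members of $\mcH$, so $(p,w)$ and $(p',w')$ are good by \eqref{good}. Thus $e(p,w)=v(p)$ and $e'(p',w')=v'(p')$. If $w$ is empty, then $t(p,w)=0$. If not, then $p'$ meets $H$, and $s'(p')=v'(p')$ by \eqref{meets}. In both cases \eqref{contribution} equals $v(p)v'(p')$. Summing over $p$ and $p'$ proves the axiom.

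\emph{Translation.} Now let $F$ be arbitrary. Suppose that the second argument is $\delta_H$ and the first is $H$-valid. Only $p'=H\cap B_1$ contributes, and for this pattern $s'(p')=e'(p',w')=1$. So \eqref{contribution} equals $e(p,w)$ with $w=H\cap F\cap B_1$. This is $v(p)$ by \eqref{good} and \eqref{goodvalue}, and we sum over $p$.

Suppose instead that the first argument is $\delta_H$ and the second is $H$-valid. Only $p=H\cap B_2$ contributes. By the construction of $\delta_H$, there are two cases for each $p'$. In the first, $t(p,w)=0$ and $r(p,w)=1$. Then \eqref{contribution} is $e'(p',w')$ with $w'=H\cap F\cap B_2$, and this equals $v'(p')$. In the second, $t(p,w)=1$, $r(p,w)=0$, and $w$ meets $H$. Then $p'$ meets $H$, and \eqref{contribution} is $s'(p')=v'(p')$ by \eqref{meets}. Summing over $p'$ finishes the proof.
\end{proof}

\section{The Protocol of a Checkable Pair}\label{protocol}

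Fix a checkable pair of cost $\kappa$. In this section $H\in\mcH$ denotes the actual set of honest parties.

\subsection{Generating triples}

Suppose that the parties hold purported shares in one of the two schemes. To \emph{check} them, any two parties first exchange their values for the atoms they both hold. Each party then broadcasts whether it saw a mismatch, and any complaint causes an abort. If there is none, the parties run the zero test on every linear test of the scheme, and abort unless all accept.

After a successful check, the honest shares define an assignment on the atoms with a holder in $H$. It is $H$-valid by Proposition~\ref{zerotest}(b). The other atoms play no role, and we identify assignments that differ only there.

Fix one test $M_0\in\mcM$. The following procedure produces a multiplication triple.
\begin{enumerate}
\item[(1)] Each party $i$ chooses a uniform $\alpha^{(i)}\in V_1$ and a uniform pair $(\beta^{(i)},\hat\beta^{(i)})\in V_1\times V_2$ with equal secrets, and distributes the shares. By adding what they receive, the parties obtain shares of $\alpha$, $\beta$ and $\hat\beta$. They check all three.
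\item[(2)] Party $i$ computes the sum $c_i$ of those terms of $M_0(\alpha,\hat\beta)$ whose carrier has least element $i$. It distributes the shares of $c_i\one+\zeta^{(i)}$, where $\zeta^{(i)}\in V_1$ is a uniform sharing of zero. By adding, the parties obtain shares of $\gamma$, which they check.
\item[(3)] For each $M\in\mcM$, the parties run the zero test on the two distributed sums
\[
M(\alpha,\hat\beta)-M(\gamma,\one)\qquad\text{and}\qquad M(\one,\hat\beta)-M(\beta,\one).
\]
They abort unless all tests accept. The output is $(\alpha,\beta,\gamma)$.
\end{enumerate}
A \emph{run} consists of $g$ parallel copies of this procedure with independent coins. It aborts as soon as one copy does. Its communication and its number of coins are both $n^{O(1)}\kappa g$ field elements.

For an assignment $\alpha$ in the first scheme, we call $\alpha-\val_H(\alpha)\delta_H$ its \emph{residue}. The residue depends linearly on $\alpha$, and it is unchanged when a multiple of $\delta_H$ is added to $\alpha$.

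\begin{prop}\label{triples}
A run has the following properties.
\begin{enumerate}
\item[(a)] If all parties follow it, it does not abort, whatever the coins.
\item[(b)] If it does not abort, then in each copy $\alpha,\beta,\gamma$ are $H$-valid, and their values under $\val_H$ have the form $a,b,ab$.
\item[(c)] Condition on a view of the adversary in which the run does not abort, and on the residues of all the outputs. Then the $2g$ values $a,b$ are independent and uniform.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Proposition~\ref{zerotest}(a). For (b), apply Proposition~\ref{zerotest}(b) in step (3) to the test supplied by Soundness. It gives $\val_H(\gamma)=\val_H(\alpha)\val_H(\hat\beta)$ and $\val_H(\hat\beta)=\val_H(\beta)$.

For (c), fix the coins of the adversary, one of the copies, and $\xi,\eta\in K$. We construct a bijection of the honest coins that preserves the view. On runs that do not abort, it will also preserve all residues, replace $(a,b)$ by $(a+\xi,b+\eta)$ in the chosen copy, and leave the other copies alone. Since the coins are uniform, this proves (c).

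The map translates the coins of each round by an amount determined by the original coins of the earlier rounds. Any such triangular map is a bijection. We describe the translations in order, verifying as we go that the view is unchanged. The adversary's messages are then unchanged as well. After an abort we translate nothing.

\emph{Step (1).} For one honest party $h$, add $\xi\delta_H$ to $\alpha^{(h)}$, and add $\eta\delta_H$ to both $\beta^{(h)}$ and $\hat\beta^{(h)}$. No atom with a corrupt holder changes. The honest holders of any other atom all see the same change, so the complaints are the same as before.

The terms of a linear test change by a multiple of their values at $\delta_H$. These changes vanish for carriers not contained in $H$, by \eqref{vanish}. They sum to zero because $\delta_H$ is a sharing. By Proposition~\ref{zerotest}(c), we can translate the masks between honest parties so that all honest broadcasts stay the same.

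\emph{Step (2).} If this step is reached, then $\alpha$ and $\hat\beta$ are $H$-valid. Write $a$ and $\hat b$ for their original values. A term $\varphi$ of any $M\in\mcM$, evaluated at $(\alpha,\hat\beta)$, changes by
\[
\xi\,\varphi(\delta_H,\hat\beta)+\eta\,\varphi(\alpha,\delta_H)+\xi\eta\,\varphi(\delta_H,\delta_H).
\]
By \eqref{vanish} this is zero unless the carrier lies in $H$. By Translation, the changes sum to
\[
\theta=\xi\hat b+\eta a+\xi\eta,
\]
which does not depend on $M$. In particular, each honest $c_i$ changes by some $\theta_i$, and $\sum_{i\in H}\theta_i=\theta$.

Add $\theta_i(\delta_H-\one)$ to $\zeta^{(i)}$ for each $i\in H$. The sharing dealt by $i$ then changes by $\theta_i\delta_H$, which the corrupt parties do not see. So $\gamma$ changes by $\theta\delta_H$. The check of $\gamma$ is handled as in step (1).

\emph{Step (3).} In each of the two sums, only terms with carriers inside $H$ change. The total change is $\theta-\theta=0$ in the first sum and $\eta-\eta=0$ in the second. Proposition~\ref{zerotest}(c) again supplies translations of the masks that preserve the broadcasts.

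The outputs have changed by $\xi\delta_H$, $\eta\delta_H$ and $\theta\delta_H$, as required.
\end{proof}

\subsection{Removing aborts}

A run involves no inputs, so a failed run can be examined in public. We give the standard argument \cite{BH1,BH2} in the form we need.

\begin{prop}\label{noabort}
There is a protocol that never aborts, communicates $n^{O(1)}\kappa g$ field elements, and produces $g$ triples satisfying (b) and (c) of Proposition~\ref{triples}.
\end{prop}

\begin{proof}
The parties keep public lists of \emph{disputed} pairs and \emph{exposed} parties, initially empty. Every disputed pair will contain a corrupt party, and every exposed party will be corrupt.

They repeat the run with fresh coins until it succeeds, with two modifications. Messages within a disputed pair, and messages to an exposed party, are broadcast. An exposed party is replaced by a public copy that follows the procedure with all coins zero, so that everyone can compute its messages. Each message made public in this way has a corrupt sender or receiver. A modified run is therefore an ordinary run against a suitable adversary, and Proposition~\ref{triples} applies to it, conditionally on all earlier runs.

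After an abort, every party that is not exposed broadcasts its coins and the private messages it received in that run. Everyone then recomputes what each party should have sent. If a party's actual broadcast differs from the recomputed one, that party is exposed. If the recomputed private message from $i$ to $j$ differs from the one reported by $j$, the pair $\{i,j\}$ becomes disputed. It was not disputed before, since the message was private.

An honest party is never exposed, and two honest parties are never disputed. If no discrepancy were found, the reports would describe a run in which all parties follow the procedure. Such a run does not abort, by Proposition~\ref{triples}(a). So every abort lengthens one of the lists, and there are at most $n+\binom n2$ aborts.
\end{proof}

\subsection{Evaluating a circuit}

\begin{prop}\label{evaluate}
An arithmetic circuit with a total of $g$ input, multiplication and output gates can be evaluated with perfect security, communicating $n^{O(1)}\kappa g$ field elements.
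\end{prop}

\begin{proof}
Generate $g$ triples by Proposition~\ref{noabort}. Each wire of the circuit will be represented by an $H$-valid assignment in the first scheme, whose value under $\val_H$ is the value of the wire.

To \emph{open} an assignment to party $j$, all parties send their shares to $j$. It looks for a set $H'\in\mcH$ whose members' shares agree on common atoms and form an $H'$-valid assignment, and it applies $\val_{H'}$. The set $H$ is one such choice. By Lemma~\ref{robust}, every choice gives the correct value.

The circuit is evaluated by Beaver's method \cite{Be}. The inputs are processed first and the outputs last.
\begin{itemize}
\item For an input $x$ of party $j$, take an unused triple and open $\alpha$ to $j$. Party $j$ broadcasts $x-a$, and the wire is represented by $\alpha+(x-a)\one$.
\item Linear gates and constants are computed locally.
\item To multiply wires with values $x$ and $y$, take an unused triple. Subtract $\alpha$ from the first wire and $\beta$ from the second, and open both differences to everyone. This reveals $x'=x-a$ and $y'=y-b$. The product is represented by $\gamma+x'\beta+y'\alpha+x'y'\one$.
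\item An output wire is opened to its recipient.
\end{itemize}
Define the input of a corrupt party to be the element it broadcast plus the corresponding $a$. Then all honest outputs are correct for these inputs, with certainty.

The simulator plays the honest parties while the triples are generated, which requires no inputs. It keeps the residues of the triples and discards their values. The honest messages in an opening are determined by the residue and the value of the opened assignment. By linearity, that residue can be computed from the residues of the triples and the public values. So the simulator only has to supply the values that are opened to corrupt parties or broadcast by honest parties.

Before the outputs, these values are $a$ for a corrupt input, $x-a$ for an honest input, and $x-a$ and $y-b$ for a multiplication. Each contains an element $a$ or $b$ that has not been used before. By Proposition~\ref{triples}(c), each is therefore uniform, conditionally on the residues and on everything the adversary has seen so far. This holds for all honest inputs, and the simulator chooses these values uniformly.

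The simulator now knows the corrupt inputs. It submits them to the trusted evaluation and uses the outputs it receives in the final openings. The simulated view and the honest outputs have exactly the real joint distribution.
\end{proof}

\section{The Main Theorem}\label{final}

It remains to choose the sizes of the blocks.

\begin{thm}\label{main}
Let $\mcZ$ be an adversary structure on $n$ parties with $N$ maximal members, and let $K$ be a finite field.
\begin{enumerate}
\item[(a)] If $\mcZ$ is $Q^d$ with $d\geq2$, it is realized by a $d$-multiplicative linear scheme over $K$ in which every share has at most $d\,2^{dn/(d+1)}$ elements.
\item[(b)] If $\mcZ$ is $Q^3$, every arithmetic circuit over $K$ can be evaluated with perfect security against an active adversary, communicating
\[
n^{O(1)}\min\{N,\,2^{4n/5}\}
\]
field elements per input, multiplication and output gate.
\end{enumerate}
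\end{thm}

\begin{proof}
For (a), let $b=\lfloor n/(d+1)\rfloor$. Choose disjoint blocks $B_1,\dots,B_d$ of size $b$, and let $B_0$ consist of the remaining parties. Share the same secret independently in each of the $d$ schemes $\Sigma(B_k,C_k)$ of Proposition~\ref{multiply}.

The combined scheme realizes $\mcZ$ by Proposition~\ref{realizes}; its privacy is witnessed by $(\delta_H,\dots,\delta_H)$. To multiply $d$ secrets, apply Proposition~\ref{multiply} to the $k$th component of the $k$th sharing, for each $k$. Since $db\leq n-b$, each share has at most $d\,2^{n-b-1}$ elements, and $n-b-1<dn/(d+1)$.

For (b), let $b=\lfloor n/5\rfloor$ and apply Proposition~\ref{blockpair} with $|B_1|=|B_2|=b$. Each scheme has at most $2^{n-b}+n2^{2b}$ atoms. The cost of the pair is therefore
\[
O\bigl(2^{n-b}+n^2\,2^{2b}\,2^{2(n-2b)/3}\bigr)=O\bigl(n^2\,2^{4n/5}\bigr).
\]
Example~\ref{replicated} gives a pair of cost $3N$. Apply Proposition~\ref{evaluate} to the cheaper of the two.
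\end{proof}

Taking $d=3$ in part (a) gives the following.

\begin{cor}
Every $Q^3$ adversary structure on $n$ parties is realized, over every finite field, by a strongly multiplicative linear scheme with shares of at most $3\cdot2^{3n/4}$ elements.
\end{cor}

The next example shows that the $Q^d$ condition does not make the problem easier than ordinary secret sharing. This is so even if we only ask for privacy, and do not require every set outside $\mcZ$ to reconstruct.

\begin{example}\label{lower}
Fix $d\geq2$ and $K$. Write $P=P'\sqcup\{q_1,\dots,q_d\}$. Let $\mcA$ be a family of subsets of $P'$, closed under supersets, with $P'\in\mcA$ and $\emptyset\notin\mcA$. Let $\mcZ$ be generated by the following sets, where $Y$ ranges over subsets of $P'$:
\[
Y\cup\{q_1\}\ \ (Y\notin\mcA),\qquad (P'\setminus Y)\cup\{q_2\}\ \ (Y\in\mcA),\qquad \{q_3\},\dots,\{q_d\}.
\]
A cover by $d$ generators would use one for each $q_k$, and would then place a member of $\mcA$ inside a nonmember. So $\mcZ$ is $Q^d$.

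Take any private $d$-multiplicative linear scheme for $\mcZ$, and let $Y\in\mcA$. Let $H_2,\dots,H_d$ be the complements of $(P'\setminus Y)\cup\{q_2\},\{q_3\},\dots,\{q_d\}$. Substituting $v_k=\delta_{H_k}$ for $k\geq 2$ in \eqref{multdef} shows that $Y\cup\{q_1\}$ can reconstruct the secret. For $Y\notin\mcA$, the set $Y\cup\{q_1\}$ learns nothing. Giving the share of $q_1$ to every member of $P'$ therefore produces a linear scheme whose authorized sets are exactly the members of $\mcA$.

By the counting bound for monotone span programs (see \cite{BGW,Ni}), some families $\mcA$ on $m$ parties require linear shares of size $2^{m/2-o(m)}$. Hence some $Q^d$ structures require shares of size $2^{n/2-o(n)}$ in every private $d$-multiplicative linear scheme.

If the scheme merely replicates independent summands of the secret, more is true. For each maximal $Y\notin\mcA$, some summand is unknown to $Y\cup\{q_1\}$. These summands are distinct, because the union of two different maximal nonmembers lies in $\mcA$. When $\mcA$ is the majority family, this forces $2^{n-o(n)}$ summands. So no choice of replicated scheme could give Theorem~\ref{main}(a).
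\end{example}

We have not determined the optimal exponents. For fixed $d\geq3$, the worst-case exponent of $d$-multiplicative linear secret sharing lies between $1/2$ and $d/(d+1)$, and we do not know whether it stays bounded away from $1$ as $d$ grows. Example~\ref{lower} concerns linear schemes and gives no lower bound for arbitrary protocols. The most direct way to improve part (b) would be a cheaper zero test. If the exponent $2/3$ in Section~\ref{sums} could be replaced by $1/2$, then blocks of size $n/4$ would reduce the communication to $n^{O(1)}2^{3n/4}$ per gate.

\end{document}
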